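\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\bk}{\mathbb K}
\newcommand{\bn}{\mathbb N}
\newcommand{\dg}{\mathsf d}
\newcommand{\Vol}{\widehat V}

\begin{document}

\title[Spin classes and the generalised BGW tau function]{Spin classes, modified diagonals and the generalised BGW tau function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Volumes of moduli spaces of super curves with Neveu-Schwarz and Ramond punctures are intersection numbers of spin classes. Alexandrov and Norbury proved that the partition function of these classes is the generalised Br\'ezin-Gross-Witten tau function. Their proof rests on Teleman's classification of semisimple cohomological field theories, and hence on the Mumford conjecture. We give a short proof which replaces the classification by a direct argument on fibre powers of the universal curve. The Stanford-Witten recursion for the volumes follows.
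\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weil-Petersson volumes are intersection numbers on the moduli space $\Mb_{g,n}$ of stable curves, and the theorem of Kontsevich and Witten ties them to the KdV hierarchy. The volumes of moduli spaces of super curves \cite{SW,NorEnu,NorSup} are also intersection numbers on $\Mb_{g,n}$, with one further factor in the integrand. This factor is a \emph{spin class} $\Omega^\sigma_{g,n}$, where $\sigma\in\{0,1\}^n$ records whether each marked point is Ramond ($0$) or Neveu-Schwarz ($1$). The purpose of this paper is to give a short proof that the spin classes also produce a KdV tau function.

The Kontsevich-Witten theorem \cite{Kon,Wit} says that, for
\[
Z^{\rm KW}(\hbar,t)=\exp\sum_{g,n}\frac{\hbar^{g-1}}{n!}\sum_{k\in\bn^n}\int_{\Mb_{g,n}}\prod_{i=1}^n\psi_i^{k_i}t_{k_i},
\]
the series $U=\hbar\,\partial_0^2\log Z^{\rm KW}$ solves the KdV hierarchy, whose first equation is $\partial_1U=U\partial_0U+\frac{\hbar}{12}\partial_0^3U$. Here $\bn=\{0,1,\dots\}$ and $\partial_k=\partial/\partial t_k$. The generalised Br\'ezin-Gross-Witten tau function $Z^{\rm BGW}(s,\hbar,t)$ of \cite{MMS,Ale} is the KdV tau function singled out by
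\begin{equation}\label{hom}
Z|_{t=0}=1,\qquad
\Big(\partial_0-\sum_{k\ge0}(2k+1)t_k\partial_k\Big)\log Z=\frac{s^2}{2\hbar}+\frac18 .
\end{equation}
In the partition function of the spin classes, $s$ counts Ramond points:
\[
Z^\Omega(s,\hbar,t)=\exp\sum_{g,n,m}\frac{\hbar^{g-1}s^m}{n!\,m!}\sum_{k\in\bn^n}\int_{\Mb_{g,n+m}}\Omega_{g,n+m}^{(1^n,0^m)}\prod_{i=1}^n\psi_i^{k_i}t_{k_i}.
\]
The sum is over $2g-2+n+m>0$, so it includes $(g,n)=(0,1)$ and $(0,2)$.

\begin{theorem}[Alexandrov-Norbury \cite{AN}]\label{main}
$Z^{\rm BGW}(s,\hbar,t)=Z^\Omega(s,\hbar,t)$.
\end{theorem}

The case $s=0$ was conjectured by Norbury \cite{NorNew} and proven by Chidambaram, Garcia-Failde and Giacchetto \cite{CGG}. They showed that forgetting the Ramond points turns the spin classes into a class $\Lambda$ which equals the exponential of kappa classes $\bk$ introduced by Kazarian and Norbury \cite{KN}. This identity comes from Teleman's classification \cite{Tel}, which depends on Harer stability and the Madsen-Weiss theorem. The proof of Theorem~\ref{main} in \cite{AN} starts from $\Lambda=\bk$. It then inserts $\psi$ classes, conjugates a Virasoro constraint, and matches the resulting operator with separate calculations of the unstable terms. For $s=0$ there is a second route, through a limit of topological recursion for Chiodo classes \cite{BCGS}. The relations among kappa classes implied by $\Lambda=\bk$ were recently lifted to the Chow ring in \cite{GJ}, by a limit of Givental-Teleman graph sums.

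We prove $\Lambda=\bk$ directly. Both sides restrict multiplicatively to the boundary, and both obey the same pushforward formula. It follows quickly that they agree in genus zero. The main step, Proposition~\ref{unit}, shows that any multiplicative family which is trivial in genus zero is preserved by pullback under forgetful maps. Its proof is an inclusion-exclusion which comes down to the connectedness of a stable curve. We apply it to $\Lambda/\bk$, and the pushforward formula then forces this ratio to have degree zero. Theorem~\ref{main} follows from the Galilean symmetry of KdV.

The inputs are the formal properties \eqref{glue}--\eqref{norm} of the spin classes, standard facts about $\psi$ classes, kappa classes and $\Mb_{0,n}$, weights in the cohomology of projective varieties, and the Kontsevich-Witten theorem. The case $s=0$ is not assumed. The proof uses no stable cohomology, Chiodo formula, topological recursion or Virasoro operators.

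The statement of Proposition~\ref{unit} can also be read off from Teleman's classification; to our knowledge the direct proof is new. Its alternating sum is the modified diagonal of Gross-Schoen and O'Grady \cite{GS,OG}, and the argument is modelled on the acyclicity of the Ran space \cite{BD}. The link between $Z^{\rm BGW}$ and a translate of $Z^{\rm KW}$ goes back to Ambj{\o}rn and Chekhov (see \cite[\S3.2]{AN}), and was formulated through Galilean symmetry by Xu and Yang \cite{XY}.

For completeness we also derive the application to the super volumes
\[
\Vol_{g,n}(L_1,\dots,L_n)=\sum_{m}\frac{s^m}{m!}\int_{\Mb_{g,n+m}}\Omega_{g,n+m}^{(1^n,0^m)}\exp\Big(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Big).
\]
We normalise the kernels as in \cite{NorSup}:
\[
D(x,y,z)=\frac1{4\pi}\bigg(\frac1{\cosh\frac{x-y-z}4}-\frac1{\cosh\frac{x+y+z}4}\bigg)
\]
and $R(x,y,z)=\frac12\big(D(x+y,z,0)+D(x-y,z,0)\big)$.

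\begin{theorem}[\cite{AN}]\label{rec}
For $n\geq1$ and $K=\{2,\dots,n\}$,
\begin{align*}
L_1\Vol_{g,n}(L_1,L_K)={}&\frac12\int_0^\infty\!\!\int_0^\infty xy\,D(L_1,x,y)P(x,y)\,dx\,dy\\
&+\sum_{j\in K}\int_0^\infty xR(L_1,L_j,x)\Vol_{g,n-1}(x,L_{K\setminus\{j\}})\,dx\\
&+\delta_{1,n}\Big(\frac{s^2}2\delta_{0,g}+\frac18\delta_{1,g}\Big)L_1,
\end{align*}
where
\[
P(x,y)=\Vol_{g-1,n+1}(x,y,L_K)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}\Vol_{g_1,|I|+1}(x,L_I)\Vol_{g_2,|J|+1}(y,L_J).
\]
\end{theorem}

Section~\ref{sec:coh} proves $\Lambda=\bk$ and adds $\psi$ classes to this identity. Section~\ref{sec:int} deduces Theorems~\ref{main} and~\ref{rec}.

\section{Cohomology classes on $\Mb_{g,n}$}\label{sec:coh}

Cohomology has rational coefficients. The map $\pi$ forgets one point, $\pi^{(m)}$ forgets the last $m$ points, and the gluing maps are
\[
\phi_{\rm irr}:\Mb_{g-1,n+2}\to\Mb_{g,n},\qquad
\phi_{h,I}:\Mb_{h,|I|+1}\times\Mb_{g-h,|J|+1}\to\Mb_{g,n}
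\]
for $I\sqcup J=\{1,\dots,n\}$. Write $\chi=2g-2+n$, and let $\dg$ be the derivation of even cohomology which acts on $H^{2d}$ as multiplication by $d$.

\begin{definition}
A \emph{multiplicative family} consists of $S_n$-invariant classes $A_{g,n}\in H^{\rm even}(\Mb_{g,n})$, for $n\geq1$ and $\chi>0$, such that
\[
A_{0,3}=1,\qquad \phi_{\rm irr}^*A_{g,n}=A_{g-1,n+2},\qquad \phi_{h,I}^*A_{g,n}=A_{h,|I|+1}\otimes A_{g-h,|J|+1}.
\]
It is \emph{homogeneous} if
\begin{equation}\label{push}
\pi_*A_{g,n+1}=(3\chi-2\dg)A_{g,n}.
\end{equation}
\end{definition}

Thus a multiplicative family is a rank one cohomological field theory with no unit axiom. Restriction to a zero-dimensional stratum shows that each $A_{g,n}$ has constant term $1$. Hence the ratio of two multiplicative families is defined, and it is again multiplicative.

\subsection{Spin classes}

Let $\Mb^{\rm spin}_{g,\sigma}$ be the moduli space of stable $\mathbb Z_2$-twisted curves $\mathcal C$ with a square root $\theta$ of $\omega_{\mathcal C}^{\log}$, where the isotropy group at the $i$th point acts on $\theta$ by $(-1)^{\sigma_i}$. It is empty unless the number of Ramond points is even, and then the map $p$ to $\Mb_{g,n}$ has degree $2^{2g-1}$. The spaces $H^1(\mathcal C,\theta^\vee)$ form a bundle $E$ of rank $2g-2+\frac12(n+|\sigma|)$. The spin class is\footnote{This is the sign convention of \cite{NorSup}, and of the calculations in \cite{AN}, which use \eqref{norm}. The definition displayed in \cite{AN} has $(-1)^nc_{\rm top}(E)$ in place of $c_{\rm top}(E^\vee)$. Taken literally, that would replace $s^2$ by $-s^2$.}
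\[
\Omega^\sigma_{g,n}=2^{g-1+\frac12(n+|\sigma|)}\,p_*c_{\rm top}(E^\vee).
\]
It is symmetric in points of the same type and has the following properties (\cite{NorSup}; see also \cite{NorNew} and \cite[\S2]{CGG}):
\begin{gather}
\phi_{\rm irr}^*\Omega^\sigma_{g,n}=\Omega^{(\sigma,1,1)}_{g-1,n+2},\qquad
\phi_{h,I}^*\Omega^\sigma_{g,n}=\Omega^{(\sigma_I,1)}_{h,|I|+1}\otimes\Omega^{(\sigma_J,1)}_{g-h,|J|+1},\label{glue}\\
\Omega^{(\sigma,1)}_{g,n+1}=\psi_{n+1}\,\pi^*\Omega^\sigma_{g,n},\label{NS}\\
\Omega^{(1,0,0)}_{0,3}=1.\label{norm}
\end{gather}
These express simple facts about $E$. It is unchanged by normalising a Neveu-Schwarz node, and along a Ramond node it has a torsion line subbundle, which kills $c_{\rm top}$. A new Neveu-Schwarz point extends $E^\vee$ by a line bundle of class $\frac12\psi_{n+1}$. In \eqref{norm} the rank is zero.

For $n\geq1$ put
\[
\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g=\sum_m\frac1{m!}\int_{\Mb_{g,n+m}}\Omega_{g,n+m}^{(1^n,0^m)}\prod_{i=1}^n\psi_i^{k_i}.
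\]
By dimension, only $m=2-2g+2|k|$ contributes, where $|k|=\sum k_i$. The same count shows that $\log Z^\Omega$ has no terms with $n=0$. Since $\psi_{n+1}\psi_i=\psi_{n+1}\pi^*\psi_i$ and $\pi_*\psi_{n+1}=\chi$, pushing forward \eqref{NS} on $\Mb_{g,n+m+1}$ produces the factor $\chi+m=n+2|k|$:
\begin{equation}\label{dil}
\langle\tau_0\tau_{k_1}\cdots\tau_{k_n}\rangle_g=(n+2|k|)\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g .
\end{equation}
With \eqref{norm} this gives $\langle\tau_0\rangle_0=\langle\tau_0^2\rangle_0=\frac12$ and $\langle\tau_0^3\rangle_0=1$.

Following \cite{CGG}, define
\[
\Lambda_{g,n}=\sum_{m\geq0}\frac1{m!}\,\pi^{(m)}_*\Omega^{(1^n,0^m)}_{g,n+m}.
\]
The $m$th term lies in $H^{2d}$ for $d=\chi-\frac m2$, so the sum is finite.

\begin{lemma}\label{lemL}
$\Lambda$ is a homogeneous multiplicative family.
\end{lemma}
\begin{proof}
First, $\Lambda_{0,3}=\langle\tau_0^3\rangle_0=1$. The pullback of the universal curve by a gluing map is normalised by the universal curves of the pieces. Applying this $m$ times gives $\phi_{\rm irr}^*\pi^{(m)}_*=\pi^{(m)}_*\phi_{\rm irr}^*$ and
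\[
\phi_{h,I}^*\,\pi^{(m)}_*=\sum_{M}\big(\pi^{(|M|)}\times\pi^{(m-|M|)}\big)_*\,\phi_{h,I\cup M}^*,
\]
where $M$ runs over subsets of the $m$ forgotten points. There are $\binom m{m_1}$ subsets of size $m_1$, so \eqref{glue} shows that $\Lambda$ is multiplicative. By \eqref{NS}, the $m$th term of $\Lambda_{g,n+1}$ pushes forward to $\chi+m$ times the $m$th term of $\Lambda_{g,n}$, and $\chi+m=3\chi-2d$.
\end{proof}

\subsection{Kappa classes}

Let $\kappa_i=\pi_*\psi_{n+1}^{i+1}$. Following \cite{KN}, define
\[
\bk_{g,n}=\exp\sum_{i\geq1}a_i\kappa_i,\qquad\text{where}\quad
\exp\Big(-\sum_{i\geq1}a_iz^i\Big)=\nu(z):=\sum_{k\geq0}(-1)^k(2k+1)!!\,z^k .
\]

\begin{lemma}\label{lemK}
$\bk$ is a homogeneous multiplicative family.
\end{lemma}
\begin{proof}
The kappa classes restrict additively to the boundary and satisfy $\kappa_i=\pi^*\kappa_i+\psi_{n+1}^i$ \cite{AC}. Hence $\bk$ is multiplicative and $\bk_{g,n+1}=\nu(\psi_{n+1})^{-1}\pi^*\bk_{g,n}$. Comparing coefficients gives $(1+3z)\nu+2z^2\nu'=1$, that is,
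\[
\nu(z)^{-1}=1+3z-2\sum_{i\geq1} ia_iz^{i+1}.
\]
Therefore $\pi_*\bk_{g,n+1}=(3\chi-2\sum ia_i\kappa_i)\bk_{g,n}=(3\chi-2\dg)\bk_{g,n}$.
\end{proof}

\subsection{Modified diagonals}

In this subsection we use coarse moduli spaces, which does not change rational cohomology. We need a standard descent statement, essentially \cite[Proposition 8.2.5]{Del}, and we recall the argument.

\begin{lemma}\label{descent}
Let $\rho:X\to Y$ and $(u,v):W\to X\times_YX$ be surjective morphisms of complex projective varieties, not necessarily irreducible, and let $X$ have only quotient singularities. If $\alpha\in H^d(X)$ satisfies $u^*\alpha=v^*\alpha$, then $\alpha\in\rho^*H^d(Y)$.
\end{lemma}
\begin{proof}
The difference of the two pullbacks of $\alpha$ to $X\times_YX$ vanishes on a resolution of $W$, so it has weight less than $d$. As $H^d(X)$ is pure of weight $d$, this difference is zero by strictness. Thus $\alpha\in E_1^{0,d}$ is killed by the first differential of the descent spectral sequence $E_1^{p,q}=H^q(X_p)\Rightarrow H^{p+q}(Y)$, where $X_p$ is the $(p+1)$-fold fibre power of $X$ over $Y$. The later differentials send $\alpha$ to subquotients of $H^q(X_p)$ with $q<d$. These have weights less than $d$, so $\alpha$ survives.
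\end{proof}

\begin{proposition}\label{unit}
Let $\Phi$ be a multiplicative family with $\Phi_{0,n}=1$ for all $n\geq3$. Then $\Phi_{g,n+1}=\pi^*\Phi_{g,n}$ whenever $n\geq1$ and $2g-2+n>0$.
\end{proposition}
\begin{proof}
Fix $N>2\dim_{\mathbb C}\Mb_{g,n+1}$. Let $Y$ be the coarse space of the $N$th fibre power of the universal curve over the stack $\Mb_{g,n}$. A point of $Y$ is a stable curve $(C,p_1,\dots,p_n)$ with arbitrary points $x_1,\dots,x_N\in C$. Let $X=\Mb_{g,n+N}$, and let $\rho:X\to Y$ contract the components which become unstable when $x_1,\dots,x_N$ are forgotten.

\smallskip
\emph{Step 1: $\Phi_{g,n+N}=\rho^*\beta$ for some $\beta\in H^*(Y)$.}
Write the gluing map of a stable graph $\Gamma$ of $X$ as $\phi_\Gamma:S_\Gamma\times Q_\Gamma\to X$. Here $Q_\Gamma$ is the product of the moduli spaces of the contracted vertices, and $S_\Gamma$ is the product over the other vertices. The map $\rho\circ\phi_\Gamma$ does not depend on the point of $Q_\Gamma$. So the two copies of $Q_\Gamma$ define a map
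\[
(u,v):W=\bigsqcup_\Gamma S_\Gamma\times Q_\Gamma\times Q_\Gamma\longrightarrow X\times_YX.
\]
The curves in a fibre of $\rho$ are obtained from $C$ by inserting a stable rational curve at each point where some $x_i$ meets a node, a $p_j$, or another $x_j$. Thus each fibre has the form $\phi_\Gamma(\{\text{point}\}\times Q_\Gamma)$, where $\Gamma$ is the graph obtained when all the inserted curves are smooth. Hence $\rho$ and $(u,v)$ are surjective. Contracted vertices have genus zero, so by hypothesis $\phi_\Gamma^*\Phi_{g,n+N}$ is pulled back from $S_\Gamma$. Therefore $u^*\Phi_{g,n+N}=v^*\Phi_{g,n+N}$, and Lemma~\ref{descent} applies.

\smallskip
\emph{Step 2: a projector which vanishes in low degree.}
Let $r_i:Y\to Y$ replace $x_i$ by $p_1$. These are commuting idempotent maps over $\Mb_{g,n}$. So
\[
\Pi=\prod_{i=1}^N(1-r_i^*)
\]
is an idempotent which acts on $H^*(Y)$ and on the Leray spectral sequence of $f:Y\to\Mb_{g,n}$. The stalk of $R^qf_*\mathbb Q$ at $(C,p_1,\dots,p_n)$ is the automorphism-invariant part of $H^q(C^N)$. Since $C$ is connected, $\Pi$ projects $H^*(C^N)=H^*(C)^{\otimes N}$ onto $H^{>0}(C)^{\otimes N}$. It therefore kills $R^qf_*\mathbb Q$ for $q<N$. For $d<N$ it follows that $\Pi$ is nilpotent on $H^d(Y)$, and so, being idempotent, it is zero there.

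\smallskip
\emph{Step 3: restriction to the diagonal.}
Regard $\Mb_{g,n+1}$ as the universal curve, with last point $x$, and let $\delta:\Mb_{g,n+1}\to Y$ set every $x_i$ equal to $x$. Put $r_I=\prod_{i\in I}r_i$. By Step 2 and the choice of $N$,
\begin{equation}\label{alt}
0=\delta^*\Pi\beta=\sum_{I\subset\{1,\dots,N\}}(-1)^{|I|}(r_I\circ\delta)^*\beta .
\end{equation}
Each $r_I\circ\delta$ lifts to $X$. If $I$ is a proper subset, attach at $p_1$ a fixed rational curve carrying $p_1$ and the $x_i$ with $i\in I$, and attach at $x$ a fixed rational curve carrying the other $x_i$. (A rational curve that would carry just one marking is replaced by that marking.) By Step 1 and multiplicativity, $(r_I\circ\delta)^*\beta=\Phi_{g,n+1}$. If $I=\{1,\dots,N\}$, first forget $x$ and then attach the curve at $p_1$, which gives $(r_I\circ\delta)^*\beta=\pi^*\Phi_{g,n}$. The signs in \eqref{alt} sum to zero, so \eqref{alt} reads
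\[
0=(-1)^N\big(\pi^*\Phi_{g,n}-\Phi_{g,n+1}\big).\qedhere
\]
\end{proof}

\subsection{Equality of spin and kappa classes}

The next identity was first proven in \cite{CGG}.

\begin{theorem}\label{LK}
$\Lambda_{g,n}=\bk_{g,n}$ for $n\geq1$ and $2g-2+n>0$.
\end{theorem}
\begin{proof}
We use only Lemmas~\ref{lemL} and~\ref{lemK}. In genus zero we argue by induction on $n$, starting from $n=3$. If the families agree for at most $n$ points, then $\Lambda_{0,n+1}-\bk_{0,n+1}$ vanishes on every boundary divisor. The homology of $\Mb_{0,n+1}$ is spanned by the classes of closed strata \cite{Keel}, so this difference is a multiple of the class of a point. Its pushforward to $\Mb_{0,n}$ vanishes by \eqref{push}, so the multiple is zero.

Proposition~\ref{unit} now applies to $\Phi=\Lambda/\bk$, and gives $\Lambda_{g,n+1}=\bk_{g,n+1}\,\pi^*\Phi_{g,n}$. Push this forward and use \eqref{push} on both sides:
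\[
(3\chi-2\dg)(\bk_{g,n}\Phi_{g,n})=\Phi_{g,n}\,(3\chi-2\dg)\bk_{g,n}.
\]
Since $\dg$ is a derivation and $\bk_{g,n}$ is invertible, $\dg\Phi_{g,n}=0$. Thus $\Phi_{g,n}$ equals its constant term, which is $1$.
\end{proof}

To include $\psi$ classes we use the comparison of descendants with ancestors \cite{KM}, as is done in \cite[\S2.3]{AN}. The constants that arise need no separate calculation, because the case $(g,n)=(0,3)$ determines them.

\begin{proposition}\label{desc}
For $n\geq1$ and $2g-2+n>0$,
\[
\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g=\int_{\Mb_{g,n}}\bk_{g,n}\prod_{i=1}^n\sum_{j=0}^{k_i}\frac{\psi_i^{k_i-j}}{2^jj!}.
\]
\end{proposition}
\begin{proof}
Put $c_0=1$, $c_{j+1}=\langle\tau_j\tau_0\rangle_0$ and
\[
\Lambda(k_1,\dots,k_n)=\sum_m\frac1{m!}\,\pi^{(m)}_*\Big(\Omega^{(1^n,0^m)}_{g,n+m}\prod_{i=1}^n\psi_i^{k_i}\Big).
\]
On $\Mb_{g,n+m}$ we have $\psi_1=\pi^{(m)*}\psi_1+\sum_M\Delta_M$. Here $M$ runs over non-empty sets of Ramond points, and $\Delta_M\cong\Mb_{0,|M|+2}\times\Mb_{g,n+m-|M|}$ is the divisor where $p_1$ and $M$ lie on a rational tail. On $\Delta_M$ the spin class splits by \eqref{glue}. The class $\psi_1$ comes from the first factor, $\psi_2,\dots,\psi_n$ come from the second, and $\pi^{(m)}_*$ integrates out the first factor. Hence
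\[
\Lambda(k_1+1,k_2,\dots,k_n)=\psi_1\Lambda(k_1,k_2,\dots,k_n)+c_{k_1+1}\Lambda(0,k_2,\dots,k_n).
\]
The same holds at each of the $n$ points, so
\[
\Lambda(k_1,\dots,k_n)=\Lambda_{g,n}\prod_{i=1}^n\sum_{j=0}^{k_i}c_j\psi_i^{k_i-j}.
\]
On $\Mb_{0,3}$ this gives $c_j=\langle\tau_j\tau_0\tau_0\rangle_0$, which equals $(2j+2)c_{j+1}$ by \eqref{dil}. Thus $c_j=1/(2^jj!)$. Now integrate and apply Theorem~\ref{LK}.
\end{proof}

\section{Integrability}\label{sec:int}

\subsection{Symmetries of the KdV hierarchy}

The hierarchy is $\partial_kU=\partial_0G_{k+1}[U]$ for $k\geq0$. The differential polynomials $G_k$ are defined by $G_0=1$, $G_{k+1}[0]=0$ and
\[
(2k+1)\,\partial_0G_{k+1}=\Big((\partial_0U)+2U\partial_0+\frac\hbar4\partial_0^3\Big)G_k .
\]
By induction, $G_k$ is homogeneous of degree $k$ in $(U,\hbar)$, and $\partial G_{k+1}/\partial U=G_k$. We use three classical symmetries.

\emph{Scaling.} By homogeneity, if $U(\hbar,t_k)$ is a solution then so is $s^2U(\hbar s^{-2},s^{2k}t_k)$.

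\emph{Galilean symmetry.} If $U$ is a solution then so is
\begin{equation}\label{gal}
\widetilde U(t)=\frac12+U(\tilde t\,),\qquad \tilde t_k=\sum_{j\geq0}\frac{t_{k+j}}{2^jj!}.
\end{equation}
Indeed, the chain rule and Taylor's formula give
\[
\partial_k\widetilde U=\partial_0\sum_{j=0}^{k}\frac{G_{k+1-j}[U(\tilde t\,)]}{2^jj!}=\partial_0G_{k+1}[\widetilde U].
\]

\emph{Translation.} Shifts of the times preserve the hierarchy, and they insert kappa classes. Precisely, for $T(z)=z-z\exp(-\sum_{i\geq1}b_iz^i)$ one has \cite{KMZ,MZ}
\begin{equation}\label{kmz}
\exp\sum_{i\geq1}b_i\kappa_i=\sum_{l\geq0}\frac1{l!}\,\pi^{(l)}_*\prod_{j=1}^lT(\psi_{n+j}).
\end{equation}
For $i\leq n$, the classes $\psi_i$ and $\pi^{(l)*}\psi_i$ agree after multiplication by $\psi_{n+1}\cdots\psi_{n+l}$. Taking $T=z-z\nu(z)$, we find that
\[
F^\bk(\hbar,t):=\sum_{g\geq0,\,n\geq1}\frac{\hbar^{g-1}}{n!}\sum_{k\in\bn^n}\int_{\Mb_{g,n}}\bk_{g,n}\prod_{i=1}^n\psi_i^{k_i}t_{k_i}
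\]
equals $\log Z^{\rm KW}(\hbar,t_0,t_1,t_2+3!!,t_3-5!!,\dots)$ up to a term independent of $t$. Each coefficient of this translate is a finite sum, by dimension. By the Kontsevich-Witten theorem, $U^\bk=\hbar\,\partial_0^2F^\bk$ solves the hierarchy.

\subsection{Proof of Theorem~\ref{main}}

Let $U^\Omega=\hbar\,\partial_0^2\log Z^\Omega$, and first put $s=1$. By Proposition~\ref{desc}, $\log Z^\Omega$ is the sum of $F^\bk(\hbar,\tilde t\,)$ and the terms with $(g,n)=(0,1)$ or $(0,2)$. The latter are linear and quadratic in $t$, so they contribute only the constant $\langle\tau_0^2\rangle_0=\frac12$ to $U^\Omega$. Thus
\[
U^\Omega(t)=\tfrac12+U^\bk(\tilde t\,),
\]
which solves the hierarchy by \eqref{gal}. The constraint $m=2-2g+2|k|$ gives $Z^\Omega(s,\hbar,t_k)=Z^\Omega(1,\hbar s^{-2},s^{2k}t_k)$. By scaling, $U^\Omega$ is a solution identically in $s$.

Next, $Z^\Omega$ satisfies \eqref{hom}. Its logarithm has no constant term, and the non-constant coefficients of the differential equation are the relations \eqref{dil}. For the constant coefficient we need the numbers $\langle\tau_0\rangle_g$. They vanish for $g\geq2$, since $m=2-2g$ is then negative. We have $\langle\tau_0\rangle_0=\frac12$, and Proposition~\ref{desc} gives $\langle\tau_0\rangle_1=\int_{\Mb_{1,1}}3\kappa_1=\frac18$.

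Finally, \eqref{hom} forces $U(t_0,0,0,\dots)=(\frac{s^2}2+\frac\hbar8)(1-t_0)^{-2}$, and a solution of the hierarchy is determined by this initial value. Hence $H=\log Z^\Omega-\log Z^{\rm BGW}$ satisfies $\partial_0^2H=0$. By \eqref{hom} it also satisfies $\partial_0H=\mathcal EH$, where $\mathcal E=\sum(2k+1)t_k\partial_k$. Therefore
\[
0=\partial_0\mathcal EH=(\mathcal E+1)\partial_0H=(\mathcal E+1)\mathcal EH .
\]
The operator $\mathcal E$ multiplies each non-constant monomial by a positive integer, and $H$ vanishes at $t=0$. So $H=0$.\qed

\subsection{Super volumes}

The passage from Theorem~\ref{main} to Theorem~\ref{rec} follows the method of \cite{NorEnu,AN}.

\begin{proof}[Proof of Theorem~\ref{rec}]
Put $J_k=(2k+1)!!\,\partial_k$. The function $Z^{\rm BGW}$ satisfies the Virasoro constraints \cite{Ale}
\begin{equation}\label{vir}
J_kZ=\bigg(\frac\hbar2\sum_{i+j=k-1}J_iJ_j+\sum_{i\geq0}\frac{t_iJ_{i+k}}{(2i-1)!!}+\delta_{k,0}\Big(\frac{s^2}{2\hbar}+\frac18\Big)\bigg)Z,\qquad k\geq0,
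\end{equation}
and by Theorem~\ref{main} so does $Z^\Omega$. Let $Z^V$ be obtained from $Z^\Omega$ by inserting $e^{2\pi^2\kappa_1}$ in every integral. Iterating \eqref{NS} gives $\Omega^{(\sigma,1^l)}_{g,n+l}=\psi_{n+1}\cdots\psi_{n+l}\,\pi^{(l)*}\Omega^\sigma_{g,n}$. By \eqref{kmz}, $Z^V$ is then the translate of $Z^\Omega$ by $t_j\mapsto t_j-(-2\pi^2)^j/j!$ for $j\geq1$. Hence $Z^V$ satisfies \eqref{vir} with the operator $J_k$ on the left replaced by $\sum_{j\geq0}\frac{(-4\pi^2)^j}{(2j)!}J_{k+j}$.

Let $e_k(L)=L^{2k+1}/(2k+1)!$ and $\nabla(L)=\sum_k\frac{L^{2k}}{2^kk!}\partial_k$, so that $\sum_ke_k(L)J_k=L\nabla(L)$. Multiply the $k$th equation for $Z^V$ by $e_k(L_1)/Z^V$ and sum over $k$. Then apply $\prod_{j\in K}\nabla(L_j)$, set $t=0$, and take the coefficient of $\hbar^{g-1}$. The result is
\begin{align*}
\cos(2\pi\partial_{L_1})\big(L_1\Vol_{g,n}\big)={}&\frac12\mathcal A\big[xyP(x,y)\big]+\sum_{j\in K}\mathcal B_j\big[x\Vol_{g,n-1}(x,L_{K\setminus\{j\}})\big]\\
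&+\delta_{1,n}\Big(\frac{s^2}2\delta_{0,g}+\frac18\delta_{1,g}\Big)L_1,
\end{align*}
where $\mathcal A$ and $\mathcal B_j$ are the linear maps
\[
\mathcal A[e_a(x)e_b(y)]=e_{a+b+1}(L_1),\qquad
\mathcal B_j[e_a(x)]=\tfrac12\big(e_a(L_1+L_j)+e_a(L_1-L_j)\big).
\]
It remains to invert $\cos(2\pi\partial_{L_1})$, which fixes $L_1$. For small $w$ we have $\int_{\mathbb R}\frac{e^{wx}\,dx}{4\pi\cosh(x/4)}=\frac1{\cos2\pi w}$. So for every odd polynomial $f$,
\[
\cos(2\pi\partial_L)^{-1}f(L)=\int_{\mathbb R}\frac{f(L+x)\,dx}{4\pi\cosh(x/4)}=\int_0^\infty D(L,x,0)f(x)\,dx .
\]
This turns $\mathcal B_j$ into integration against $R(L_1,L_j,x)$. It turns $\mathcal A$ into integration against $D(L_1,x,y)=D(L_1,x+y,0)$, because $e_{a+b+1}(z)=\int_0^ze_a(x)e_b(z-x)\,dx$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} A.~Alexandrov, \emph{Cut-and-join description of generalized Brezin-Gross-Witten model}, Adv. Theor. Math. Phys. \textbf{22} (2018).

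\bibitem{AN} A.~Alexandrov and P.~Norbury, \emph{Super volumes and KdV tau functions}, arXiv:2412.17272.

\bibitem{AC} E.~Arbarello and M.~Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications \textbf{51}, 2004.

\bibitem{BCGS} V.~Bouchard, N.~K.~Chidambaram, A.~Giacchetto and S.~Shadrin, \emph{Theta classes: generalized topological recursion, integrability and $\mathcal W$-constraints}, arXiv:2505.11291.

\bibitem{CGG} N.~K.~Chidambaram, E.~Garcia-Failde and A.~Giacchetto, \emph{Relations on $\Mb_{g,n}$ and the negative $r$-spin Witten conjecture}, Invent. Math. (2025), arXiv:2205.15621.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem{GJ} D.~Genlik and F.~Janda, \emph{From $3$-spin to negative $r$-spin: limits of cohomological field theories and tautological relations}, arXiv:2609.36509.

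\bibitem{GS} B.~Gross and C.~Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier \textbf{45} (1995).

\bibitem{KMZ} R.~Kaufmann, Yu.~Manin and D.~Zagier, \emph{Higher Weil-Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm. Math. Phys. \textbf{181} (1996).

\bibitem{KN} M.~Kazarian and P.~Norbury, \emph{Polynomial relations among kappa classes on the moduli space of curves}, Int. Math. Res. Not. (2024), arXiv:2112.11672.

\bibitem{Keel} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992).

\bibitem{Kon} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992).

\bibitem{KM} M.~Kontsevich and Yu.~Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. \textbf{196} (1998).

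\bibitem{MZ} Yu.~Manin and P.~Zograf, \emph{Invertible cohomological field theories and Weil-Petersson volumes}, Ann. Inst. Fourier \textbf{50} (2000).

\bibitem{MMS} A.~Mironov, A.~Morozov and G.~Semenoff, \emph{Unitary matrix integrals in the framework of the generalized Kontsevich model}, Internat. J. Modern Phys. A \textbf{11} (1996).

\bibitem{NorNew} P.~Norbury, \emph{A new cohomology class on the moduli space of curves}, Geom. Topol. \textbf{27} (2023).

\bibitem{NorEnu} P.~Norbury, \emph{Enumerative geometry via the moduli space of super Riemann surfaces}, arXiv:2005.04378.

\bibitem{NorSup} P.~Norbury, \emph{Super Weil-Petersson measures on the moduli space of curves}, arXiv:2312.14558.

\bibitem{OG} K.~O'Grady, \emph{Computations with modified diagonals}, Rend. Lincei Mat. Appl. \textbf{25} (2014).

\bibitem{SW} D.~Stanford and E.~Witten, \emph{JT gravity and the ensembles of random matrix theory}, Adv. Theor. Math. Phys. \textbf{24} (2020).

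\bibitem{Tel} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\bibitem{Wit} E.~Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry \textbf{1} (1991).

\bibitem{XY} J.~Xu and D.~Yang, \emph{Galilean symmetry of the KdV hierarchy}, preprint, 2024.

\end{thebibliography}

\end{document}
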